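\documentclass[10pt]{amsart}

\usepackage{amssymb}
\usepackage{mathtools}
\usepackage[hidelinks]{hyperref}
\usepackage{enumerate}
\usepackage[T1]{fontenc}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Prb}{\mathbb{P}}
\newcommand{\hd}{\dim_{\textup{H}}}
\newcommand{\ev}{\mathbf{e}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\allowdisplaybreaks
\numberwithin{equation}{section}

\begin{document}

\title{The Painlev\'e problem for fractional Brownian images}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
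We determine which compact sets $E\subset\R^n$ have an image under planar index-$\alpha$ fractional Brownian motion that is removable for bounded analytic functions. The image is almost surely removable if a non-linear Wolff capacity of $E$ vanishes, and almost surely non-removable otherwise. Moreover, its expected analytic capacity is comparable to this capacity of $E$, uniformly in $E$. We prove the corresponding result in every target dimension $m$ for the Calder\'on--Zygmund capacity of every non-zero odd kernel that is Lipschitz on the sphere and homogeneous of degree $-s$, where $0<s<m$. This covers Lipschitz harmonic capacity and all signed Riesz capacities. Consequently, the equivalence between Calder\'on--Zygmund and Wolff capacities proposed in the Mateu--Prat--Verdera conjecture holds, up to a tight random factor, on fractional Brownian images. It does so even for integer $s$, where it fails for general sets.
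\end{abstract}

\maketitle

\section{Introduction}

A long line of work aims to describe the image $B_\alpha(E)$ of a set $E\subset\R^n$ under index-$\alpha$ fractional Brownian motion $B_\alpha:\R^n\to\R^m$ through the potential theory of $E$. Kahane \cite{kahane} showed that
$$
\hd B_\alpha(E)=\min\Big\{m,\frac1\alpha\hd E\Big\}
$$
almost surely. Xiao \cite{xiao} and Falconer \cite{falconer} expressed the packing and box dimensions of the image by dimension profiles, and Burrell \cite{burrell} computed all of its intermediate dimensions from capacities of $E$. At a critical dimension such formulae are silent, and one would like to compare the capacities of $E$ and $B_\alpha(E)$ themselves. For processes with a Markov structure, there are exact results of this kind for Lebesgue measure and for capacities with positive kernels, see \cite{hawkes,khosh,khoshxiao}.

This paper treats capacities that depend on cancellation. The best known is analytic capacity $\gamma$, which vanishes precisely on the compact planar sets that are removable for bounded analytic functions. Sets of dimension less than $1$ are removable and sets of dimension greater than $1$ are not, and Painlev\'e's problem is to describe the removable sets in between. Tolsa \cite{tolsa} solved it in terms of measures of finite Menger curvature. The analogous problem for Lipschitz harmonic functions was solved by D\k{a}browski and Tolsa \cite{dabtol}, building on \cite{volberg}. These criteria are sensitive to flatness, and to deduce removability from them one must rule out every measure on the set. Explicit answers have mainly been obtained for Cantor sets with separated pieces, see \cite{mtv,tolsacantor}, and \cite{cdd} for a recent random model.

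The two problems correspond to the signed Riesz kernel $x/|x|^{s+1}$ in $\R^m$ with $s=m-1$. For non-integer $s$, the Mateu--Prat--Verdera conjecture asserts that the associated capacity is comparable to a capacity of non-linear potential theory, which we call the Wolff capacity $C_s$. This was proved for $0<s<1$ in \cite{mpv} and for $m-1<s<m$ in \cite{jnrt}, where the remaining range is left open. It fails for integer $s$, as an $s$-dimensional disc shows. Other kernels behave differently again: Jaye and Nazarov \cite{jnthree} found a purely unrectifiable set of finite positive length on which the kernel $\bar z/z^2$ defines an $L^2$-bounded operator.

We show that none of these distinctions survives on fractional Brownian images. For every non-zero odd kernel $K$ of homogeneity $-s$, with capacity $\gamma_K$ as defined in Section \ref{setting}, and for every compact $E$,
$$
\Ex\,\gamma_K(B_\alpha(E))\asymp C_{\alpha s}(E),
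$$
and $\gamma_K(B_\alpha(E))$ is almost surely positive when the right-hand side is, see Theorem \ref{main}. No regularity, separation or finiteness of Hausdorff measure is assumed. In particular, in the plane, $B_\alpha(E)$ is almost surely removable if and only if $C_\alpha(E)=0$.

The lower bound is a moment computation combined with a known estimate, and the substance of the paper is the upper bound. In \cite{burrell} the upper bounds hold for all H\"older maps. That is impossible here, since a $\frac12$-H\"older map takes the middle-half Cantor set onto a segment. The difficulty is that a measure on $B_\alpha(E)$ may be chosen after the path is known, so as to sit on unusually flat parts of the image or to use distant times to cancel a singular integral. We show that such a choice can only affect the picture on $O(\tau^{-7/4}\log(1/\tau))$ of the scales at which the mean measure has density about $\tau$. Each of these scales has weight $\tau^2$ in the Wolff energy, so their total contribution is bounded. On a fixed proportion of the other scales, the path arranges the mass into two isolated clumps, and every odd kernel detects this.

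\section{Setting and Preliminaries}\label{setting}

Throughout, $m,n\in\N$, $0<\alpha<1$, $0<s<m$ and $a=\alpha s$. We write $D(x,r)$ for a closed ball and $|U|$ for the diameter of $U$. Measures are positive, finite, Borel and compactly supported. The total mass of $\mu$ is $\|\mu\|$, its image under $f$ is $f\mu$, and $\mathcal M(E)$ denotes the probability measures on $E$. The notation $X\lesssim Y$ means $X\le cY$, where $c$ depends only on $m,n,\alpha,s$, the kernel $K$, and those auxiliary constants that have already been fixed. We write $X\asymp Y$ if $X\lesssim Y\lesssim X$.

For $b>0$, the \emph{Wolff energy} of a measure and the \emph{Wolff capacity} of a compact set are
$$
W_b(\nu)=\int\int_0^\infty\Big(\frac{\nu(D(t,\rho))}{\rho^b}\Big)^2\frac{d\rho}{\rho}\,d\nu(t),
\qquad
C_b(E)=\Big(\inf_{\nu\in\mathcal M(E)}W_b(\nu)\Big)^{-1/2}.
$$
For $E\subset\R^n$ and $b<n$, this is comparable to the Riesz capacity with indices $\frac23(n-b)$ and $\frac32$, see \cite{adams}.

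A \emph{kernel} is a map $K:\R^m\setminus\{0\}\to\R^q$ that is odd, homogeneous of degree $-s$, Lipschitz on the unit sphere and not identically zero. Thus
\begin{equation}\label{cz}
|K(x)|\lesssim|x|^{-s},\qquad |K(x)-K(x')|\lesssim\frac{|x-x'|}{|x|^{s+1}}\quad\text{if }|x-x'|\le\frac{|x|}{2}.
\end{equation}
Let $K_\eta\mu(x)=\int_{|x-y|>\eta}K(x-y)\,d\mu(y)$. A measure $\mu$ on $\R^m$ is \emph{admissible} if
\begin{equation}\label{adm}
\mu(D(x,r))\le r^s\ \text{ for all }x,r,\qquad\text{and}\qquad\sup_{\eta>0}\int|K_\eta\mu|^2\,d\mu\le\|\mu\|.
\end{equation}
The \emph{Calder\'on--Zygmund capacity} of a compact set $F\subset\R^m$ is
$$
\gamma_K(F)=\sup\{\|\mu\|:\mu\text{ is admissible and supported on }F\}.
$$
If $\mu$ satisfies the first condition in (\ref{adm}) and $K$ defines a bounded operator on $L^2(\mu)$, then a positive multiple of $\mu$ is admissible.

For the Riesz kernel $K(x)=x/|x|^{s+1}$, let $\gamma_s(F)$ be the supremum of $|\langle S,1\rangle|$ over real distributions $S$ supported on $F$ with $\|K*S\|_\infty\le1$. Then $\gamma_{m-1}$ is, up to a constant, the Lipschitz harmonic capacity. We will quote the known inequalities
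\begin{equation}\label{known}
C_s(F)\lesssim\gamma_s(F)\lesssim\gamma_K(F),\qquad\text{and}\qquad\gamma(F)\asymp\gamma_1(F)\ \text{ if }m=2.
\end{equation}
The first follows from \cite[Theorem 4.7]{env}. The others follow from the theorems of Tolsa \cite{tolsa}, Volberg \cite{volberg} and, for all $0<s<m$, Prat \cite{prat}, which say that $\gamma$ and $\gamma_s$ change by at most a constant factor if only positive measures are allowed. Here one also uses the standard fact that a positive measure with $\|K*\mu\|_\infty\le1$ satisfies $\mu(D(x,r))\lesssim r^s$ and $|K_\eta\mu|\lesssim1$. We need (\ref{known}) only to translate our main result into statements about $\gamma$ and $\gamma_s$.

By summing over dyadic annuli, the first condition in (\ref{adm}) gives
\begin{equation}\label{growth}
\int_{|y-x|\le\rho}|y-x|^{1-s}\,d\mu(y)\lesssim\rho,\qquad\int_{|y-x|>\rho}|y-x|^{-s-1}\,d\mu(y)\lesssim\frac1\rho.
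\end{equation}
Hence, for admissible $\mu$ and compactly supported Lipschitz $\psi:\R^m\to\R$, the integral
$$
T_\mu\psi=\frac12\iint K(y-y')\big(\psi(y)-\psi(y')\big)\,d\mu(y)\,d\mu(y')
$$
converges absolutely. Let $\Omega_\mu(x,r)$ be the supremum of $|T_\mu\psi|$ over all $r^{-1}$-Lipschitz $\psi$ supported in $D(x,2r)$ with $\int\psi\,d\mu=0$. These are the Lipschitz oscillation coefficients of Jaye and Nazarov \cite{jn}, and the next lemma is theirs, see also \cite{jnrt}. We include the short proof. From now on we write
$$
r_j=\Lambda2^{-\alpha j}\qquad(j\in\Z),
$$
where $\Lambda\ge1$ is arbitrary until it is fixed in Lemma \ref{create}. No constant chosen before that lemma depends on $\Lambda$.

\begin{lemma}\label{bessel}
Let $\mu$ be admissible and, for each $j\in\Z$, let $X_j\subset\R^m$ be $r_j$-separated. Then, with $0/0=0$,
$$
\sum_j\sum_{x\in X_j}\frac{\Omega_\mu(x,r_j)^2}{\mu(D(x,6r_j))}\lesssim\|\mu\|.
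$$
\end{lemma}

\begin{proof}
Let $u$ be a weak limit point in $L^2(\mu)$ of $K_\eta\mu$ as $\eta\to0$. Then $\int|u|^2d\mu\le\|\mu\|$ and, since $K$ is odd, $T_\mu\psi=\int u\psi\,d\mu$. Choose a test function $\psi_{x,j}$ for each of finitely many pairs $(x,j)$. If $j'\ge j$, then the mean zero property of $\psi_{x',j'}$ gives
$$
\Big|\int\psi_{x,j}\psi_{x',j'}\,d\mu\Big|\lesssim\frac{r_{j'}}{r_j}\mu(D(x',2r_{j'})),
$$
and the integral vanishes unless $D(x',2r_{j'})\subset D(x,6r_j)$. The balls of each scale have bounded overlap, so the sum of $|\int\psi_{x,j}\psi_{x',j'}d\mu|$ over all $(x',j')$, both coarser and finer, is $\lesssim\mu(D(x,6r_j))$. Therefore
$$
\int\Big|\sum c_{x,j}\psi_{x,j}\Big|^2d\mu\lesssim\sum c_{x,j}^2\,\mu(D(x,6r_j))
$$
for all real $c_{x,j}$, and the lemma follows by duality, applied to each component of $u$.
\end{proof}

Next we describe the configuration that forces $\Omega_\mu$ to be large. Fix a unit vector $\ev$ with $K(\ev)\neq0$ and $0<\delta<1/10$ such that
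\begin{equation}\label{delta}
K(y)\cdot K(\ev)\ge\tfrac12|K(\ev)|^2\qquad\text{for }|y-\ev|\le4\delta.
\end{equation}
Also fix $\kappa>0$ with $2\kappa<\min\{1,s,m-s\}$. Given $M\ge1$ and $0<\varepsilon<1$, we say that a measure $\sigma$ on $\R^m$ has an \emph{$(M,\varepsilon)$-dumbbell of weight $w>0$ at $(x,r)$} if it is a sum of three measures, $\sigma=\sigma_0+\sigma_1+\sigma_2$, such that:
\begin{enumerate}[(D1)]
\item for $i=0,1$, $\sigma_i$ is supported on $D(x+ir\ev,\delta r)$ and $w/M\le\|\sigma_i\|\le Mw$;
\item $\int(1+|y-x|/r)^{-s-1}\,d\sigma_2(y)\le\varepsilon w$;
\item $\iint_{D(x,4r)^2}(r/|y-y'|)^{s-2\kappa}\,d\sigma_2(y)\,d\sigma_2(y')\le Mw^2$.
\end{enumerate}

Finally, $B=B_\alpha:\R^n\to\R^m$ denotes index-$\alpha$ fractional Brownian motion on a complete probability space. Its coordinates $B^1,\dots,B^m$ are independent, continuous, centred Gaussian fields with $B^i(0)=0$ and $\Ex(B^i(t)-B^i(t'))^2=|t-t'|^{2\alpha}$. For all $t_0$ and $\ell>0$, the field $\ell^{-\alpha}(B(t_0+\ell\,\cdot)-B(t_0))$ has the law of $B$, and $|B([0,1]^n)|$ has moments of all orders. We use three further standard facts.

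\begin{lemma}\label{gauss}
\begin{enumerate}[(i)]
\item For all $t,t',t''\in\R^n$,
$$
\Var\big(B^1(t)-B^1(t')\,\big|\,B^1(t')-B^1(t'')\big)\gtrsim\min\{|t-t'|,|t-t''|\}^{2\alpha}.
$$
\item For each $R\geq 1$ there is $p>0$ such that, if $h:\R^n\to\R^m$ is smooth, supported in $D(0,R)$ and has $C^{n+1}$ norm at most $R$, then every Borel set $\mathcal A$ of paths with $\Prb(B+h-h(0)\in\mathcal A)\ge\frac12$ satisfies $\Prb(B\in\mathcal A)\ge p$.
\item If $X,Y$ are jointly Gaussian, centred, continuous $\R^m$-valued fields on a compact ball, and $F,G$ are bounded functionals that are $L$-Lipschitz for the supremum norm, then
$$
|\Cov(F(X),G(Y))|\le mL^2\sup_{i,k,t,u}|\Ex X^i(t)Y^k(u)|.
$$
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is a special case of Pitt's local non-determinism \cite[Lemma 7.1]{pitt}, after translating $t'$ to the origin. For (ii), the spectral representation of $B$ shows that the squared Cameron--Martin norm of $h-h(0)$ is $\lesssim\int|\hat h(\xi)|^2|\xi|^{n+2\alpha}d\xi$. So the law of $B+h-h(0)$ has a density with respect to that of $B$ whose $L^2$ norm is bounded in terms of $R$, and we apply the Cauchy--Schwarz inequality. For (iii), recall that smooth Lipschitz functions of a centred Gaussian vector $Z$ with covariance $\Sigma$ satisfy
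$$
\Cov(F(Z),G(Z))=\int_0^1\Ex\big\langle\Sigma\nabla F(Z),\nabla G\big(vZ+\sqrt{1-v^2}Z'\big)\big\rangle\,dv,
$$
where $Z'$ is an independent copy of $Z$. If $F$ and $G$ depend on finitely many values of $X$ and $Y$ respectively, their gradients have $\ell^1$ norm at most $\sqrt mL$, and the claim follows. The general case follows by mollification and by interpolating the fields from finite nets with a partition of unity.
\end{proof}

\section{Statement and Discussion of Results}

We state the results here and prove them in the following sections. The first says that fractional Brownian motion does not increase Wolff energy on average, and that finite energy is enough for every kernel. Its second part is known, and goes back to the symmetrisation arguments of \cite{mpv,env}, see also \cite{jn}.

\begin{theorem}\label{lower}
Every measure $\nu$ on $\R^n$ satisfies
$$
\Ex\,W_s(B\nu)\lesssim W_{\alpha s}(\nu),
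$$
and every compact $F\subset\R^m$ satisfies $C_s(F)\lesssim\gamma_K(F)$.
\end{theorem}

For the converse we need a deterministic lemma. It compares an admissible measure $\mu$ with a completely unrelated measure $\sigma$. Outside a controlled family of scales and locations, a dumbbell of $\sigma$ forces the singular integral of $\mu$ to oscillate. What matters in (\ref{zsum}) is that the exponent $7/4$ is less than $2$.

\begin{lemma}\label{dumbbell}
For each $M\ge1$ there exist $\varepsilon,\tau_0\in(0,\frac12)$, depending only on $M,m,s,K$, with the following property. Let $\mu$ be admissible, let $\sigma$ be any measure on $\R^m$, and let $0<\tau\le\tau_0$. Then there are Borel sets $Z_j(\tau)\subset\R^m$ with
\begin{equation}\label{zsum}
\sum_{j\in\Z}\mu(Z_j(\tau))\lesssim\tau^{-7/4}\log(1/\tau)\,(\|\mu\|+\|\sigma\|)
\end{equation}
such that, whenever $\sigma$ has an $(M,\varepsilon)$-dumbbell of weight $w$ at $(x,r_j)$,
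\begin{equation}\label{hyp}
\min\{w,\mu(D(x,r_j))\}\ge\tau r_j^s\qquad\text{and}\qquad D(x,\delta r_j)\not\subset Z_j(\tau),
\end{equation}
we have
\begin{equation}\label{osc}
\Omega_\mu(x,r_j)\gtrsim r_j^{-s}\mu(D(x,6r_j))^2.
\end{equation}
The implied constants do not depend on $\tau$.
\end{lemma}

This lets us carry information from the image back to $E$. In the next theorem $\nu_\omega$ may depend on the whole path in any measurable way.

\begin{theorem}\label{upper}
Let $E\subset\R^n$ be compact and let $\nu_\omega$ be a random measure on $E$ such that $B\nu_\omega$ is almost surely admissible. Then the mean measure $\nu=\Ex\,\nu_\omega$ is finite and
$$
W_{\alpha s}(\nu)\lesssim\|\nu\|.
$$
\end{theorem}

Together, Theorems \ref{lower} and \ref{upper} give the main result.

\begin{theorem}\label{main}
Let $m,n\in\N$, $0<\alpha<1$ and $0<s<m$, let $B_\alpha:\R^n\to\R^m$ be index-$\alpha$ fractional Brownian motion, and let $K$ be a kernel of homogeneity $-s$. For every compact $E\subset\R^n$,
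\begin{equation}\label{maineq}
\Ex\,\gamma_K(B_\alpha(E))\asymp C_{\alpha s}(E)\qquad\text{and}\qquad\Ex\big[\gamma_K(B_\alpha(E))^{-2}\big]\lesssim C_{\alpha s}(E)^{-2},
\end{equation}
with constants independent of $E$. The same holds with $C_s$ in place of $\gamma_K$. In particular, $\gamma_K(B_\alpha(E))$ is almost surely zero if $C_{\alpha s}(E)=0$, and almost surely positive otherwise.
\end{theorem}

\subsection{Observations and Applications}

The corollaries below are proved in Section \ref{corsec}. The first settles the Painlev\'e problem for fractional Brownian images.

\begin{cor}\label{painleve}
The estimates \textup{(\ref{maineq})} hold for the signed Riesz capacities $\gamma_s$, $0<s<m$, and for analytic capacity when $m=2$ and $s=1$. Hence, for compact $E\subset\R^n$:
\begin{enumerate}[(i)]
\item if $m=2$, then $B_\alpha(E)$ is almost surely removable for bounded analytic functions when $C_\alpha(E)=0$, and almost surely non-removable otherwise;
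\item if $m\ge2$, then $B_\alpha(E)$ is almost surely removable for Lipschitz harmonic functions when $C_{\alpha(m-1)}(E)=0$, and almost surely non-removable otherwise.
\end{enumerate}
\end{cor}

The inequality $C_s\lesssim\gamma_K$ always holds, and the Mateu--Prat--Verdera conjecture concerns its reverse. On fractional Brownian images the reverse holds in probability for every kernel and every $s$.

\begin{cor}\label{mpvcor}
For all compact $E\subset\R^n$ and $\lambda\ge1$,
$$
\Prb\big(\gamma_K(B_\alpha(E))>\lambda\,C_s(B_\alpha(E))\big)\lesssim\lambda^{-2/3}.
$$
\end{cor}

There is also a purely geometric consequence, which holds simultaneously for all Lipschitz graphs and needs no bound on the box or packing dimension of $E$.

\begin{cor}\label{unrect}
Let $k\in\{1,\dots,m-1\}$ and let $E\subset\R^n$ be compact with $C_{\alpha k}(E)=0$. Then $B_\alpha(E)$ is almost surely purely $k$-unrectifiable.
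\end{cor}

For an explicit example, let $\ell_0=1$ and $0<\ell_{k+1}\le\ell_k/3$. Starting from $[0,1]$, repeatedly replace each interval of length $\ell_k$ by the two intervals of length $\ell_{k+1}$ at its ends, and let $E$ be the resulting Cantor set.

\begin{cor}\label{cantor}
For this set $E$,
$$
\Ex\,\gamma_K(B_\alpha(E))\asymp\Big(\sum_{k\ge0}4^{-k}\ell_k^{-2\alpha s}\Big)^{-1/2}.
$$
In particular, let $B$ be planar Brownian motion and $\ell_k\asymp4^{-k}(k+1)^\beta$. Then $B(E)$ is almost surely removable for bounded analytic functions if $\beta\le1$, and almost surely non-removable if $\beta>1$. If $1<\beta\le2$, then almost surely $B(E)$ is non-removable although almost all of its orthogonal projections have length zero.
\end{cor}

For every $\beta$, the Hausdorff, intermediate and box dimensions of $B(E)$ all equal $1$, so the transition at $\beta=1$ cannot be read from dimension profiles. The last statement says that Brownian images give counterexamples to Vitushkin's conjecture of the kind first constructed by Jones and Murai \cite{jonesmurai}; see \cite{tolsasurvey} for the present state of that problem.

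For a general kernel, our results concern the capacity defined by positive measures. The passage to distributions rests on (\ref{known}), and we claim it only for the Cauchy and Riesz kernels. We also do not expect the condition in Corollary \ref{unrect} to be necessary, which suggests the following.

\begin{question}
For which compact sets $E\subset\R^n$ is $B_\alpha(E)$ almost surely purely $k$-unrectifiable?
\end{question}

\section{Proof of Theorem \ref{lower}}

Let $r=\rho^\alpha$, $\sigma=B\nu$ and $g(u)=\min\{1,u^{-\alpha m}\}$. Suppose $|t-t'|\le|t-t''|$. Conditioning on $B(t')-B(t'')$ and using Lemma \ref{gauss}(i),
$$
\Prb\big(|B(\{t,t',t''\})|\le2r\big)\lesssim g\Big(\frac{|t-t'|}{\rho}\Big)g\Big(\frac{|t''-t'|}{\rho}\Big).
$$
The event is symmetric in $t'$ and $t''$, so
\begin{align*}
\Ex\int\Big(\frac{\sigma(D(x,r))}{r^s}\Big)^2d\sigma(x)
&\lesssim\int\Big(\rho^{-a}\int g\Big(\frac{|t-t'|}{\rho}\Big)d\nu(t)\Big)^2d\nu(t')\\
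&\lesssim\int\Big(\sum_{i\ge0}2^{-i\alpha(m-s)}\frac{\nu(D(t',2^i\rho))}{(2^i\rho)^a}\Big)^2d\nu(t').
\end{align*}
Integrating against $dr/r=\alpha\,d\rho/\rho$ and applying Minkowski's inequality proves the first claim.

For the second, we begin by showing that every measure $\mu$ on $\R^m$ satisfies
\begin{equation}\label{sym}
\int|K_\eta\mu|^2\,d\mu\lesssim W_s(\mu).
\end{equation}
Using a radial partition of unity, write $K=\sum_jK^j$, where $K^j$ is odd and supported in $\{2^{-j-1}\le|x|\le2^{-j+1}\}$, with $|K^j|\lesssim2^{js}$ and Lipschitz constant $\lesssim2^{j(s+1)}$. Let $d_j(x)=2^{js}\mu(D(x,2^{3-j}))$, so that $\sum_j\int d_j^2\,d\mu\lesssim W_s(\mu)$. For $i\le j$,
\begin{align*}
\Big|\int(K^i*\mu)\cdot(K^j*\mu)\,d\mu\Big|
&=\frac12\Big|\iint K^j(x-y)\cdot\big(K^i*\mu(x)-K^i*\mu(y)\big)\,d\mu(x)\,d\mu(y)\Big|\\
&\lesssim2^{i-j}\int d_id_j\,d\mu.
\end{align*}
Hence $\int|\sum_{j\le J}K^j*\mu|^2d\mu\lesssim W_s(\mu)$ for all $J$. If $2^{-J-1}<\eta\le2^{-J}$, this partial sum differs from $K_\eta\mu$ by $\lesssim d_J$, and (\ref{sym}) follows.

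Now let $\mu\in\mathcal M(F)$ have energy $W<\infty$. Let $\mu'$ be its restriction to the set where the inner integral defining $W_s(\mu)$ is at most $2W$. Then $\|\mu'\|\ge\frac12$ and $\mu'(D(x,r))\lesssim W^{1/2}r^s$ for all $x,r$. The measure $cW^{-1/2}\mu'$ has mass at least $\frac c2W^{-1/2}$ and energy at most $c^3W^{-1/2}$, so by (\ref{sym}) it is admissible for a small constant $c$. Thus $\gamma_K(F)\gtrsim W^{-1/2}$. $\square$

\section{Proof of Lemma \ref{dumbbell}}

\subsection{Comparing two measures}
We first show that any two measures are nearly proportional across long ranges of scales, with few exceptions. The reason is that their Hellinger affinity is bounded and decreases when a partition is refined.

\begin{lemma}\label{compare}
Let $\mu,\sigma$ be measures on $\R^m$ and $0<\tau\le\frac12$. There are Borel sets $Z_j(\tau)$ satisfying \textup{(\ref{zsum})} with the following property. If $z\notin Z_j(\tau)$ and $\sigma(D(z,r_j))>0$, then there exist $\lambda\in(0,\infty)$ and a partition $\mathcal I$ of $\R^m$ into cubes of diameter at most $\tau^2r_j$ such that
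\begin{equation}\label{defect}
\sum_{I\in\mathcal I,\ I\cap D(z,\rho)\ne\emptyset}\Big(\sqrt{\mu(I)}-\sqrt{\lambda\sigma(I)}\Big)^2\le\lambda^{1/2}\tau^{7/4}\mu(D(z,2\rho))
\end{equation}
for all $r_j\le\rho\le\tau^{-2}r_j$.
\end{lemma}

\begin{proof}
We use the well-known one-third trick. For $v\in\{0,\frac13\}^m$, the cubes $2^{-k}([0,1)^m+l+(-1)^kv)$, where $k\in\Z$ and $l\in\Z^m$, form a nested grid. Every set of diameter less than $2^{-k}/3$ lies in a cube of generation $k$ of one of these $2^m$ grids. Let $k(j)$ be the generation whose side length lies in $(6\tau^{-2}r_j,12\tau^{-2}r_j]$, and $k'(j)$ the generation whose diameter lies in $(\tau^2r_j/2,\tau^2r_j]$.

Fix a grid and let $H_k=\sum_I\sqrt{\mu(I)\sigma(I)}$, summed over generation $k$. By the Cauchy--Schwarz inequality, $H_k$ is non-increasing in $k$ and $0\le H_k\le\sqrt{\|\mu\|\|\sigma\|}$. For each cube $I^*$ of generation $k(j)$ with $\mu(I^*)\sigma(I^*)>0$, set $\lambda(I^*)=\mu(I^*)/\sigma(I^*)$. Place the mass
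$$
\lambda(I^*)^{-1/2}\Big(\sqrt{\mu(I)}-\sqrt{\lambda(I^*)\sigma(I)}\Big)^2
$$
at the centre of each cube $I\subset I^*$ of generation $k'(j)$, and call the resulting measure $\zeta_j$. Expanding the square gives
$$
\zeta_j(I^*)=2\sqrt{\mu(I^*)\sigma(I^*)}-2\sum_{I\subset I^*}\sqrt{\mu(I)\sigma(I)},
$$
so $\|\zeta_j\|=2(H_{k(j)}-H_{k'(j)})$. Each integer belongs to $\lesssim\log(1/\tau)$ of the intervals $[k(j),k'(j))$. Therefore
$$
\sum_j\|\zeta_j\|\lesssim\log(1/\tau)(\|\mu\|+\|\sigma\|).
$$
By the weak type inequality for the centred maximal function \cite[Theorem 2.19]{mattila}, the set of $z$ such that $\zeta_j(D(z,\rho))>\tau^{7/4}\mu(D(z,\rho))$ for some $\rho>0$ has $\mu$-measure $\lesssim\tau^{-7/4}\|\zeta_j\|$. Let $Z_j(\tau)$ be the union, over all grids, of this set and the $\mu$-null cubes of generation $k(j)$. Then (\ref{zsum}) holds.

Given $z$ as in the statement, choose a grid in which $D(z,\tau^{-2}r_j)$ lies in a cube $I^*$ of generation $k(j)$. Then $\mu(I^*)\sigma(I^*)>0$. Take $\lambda=\lambda(I^*)$ and let $\mathcal I$ be generation $k'(j)$ of this grid. The left-hand side of (\ref{defect}) is at most $\lambda^{1/2}\zeta_j(D(z,2\rho))$, which gives the result.
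\end{proof}

\subsection{Detecting a dumbbell}
Take the sets $Z_j(\tau)$ from Lemma \ref{compare}, and suppose that $\sigma$ has a dumbbell satisfying (\ref{hyp}). In this subsection, implied constants may depend on $M$ but not on $\varepsilon$ or $\tau$. After translating, dilating, and dividing $\mu$, $\sigma$ and $w$ by $r_j^s$, we may assume that $x=0$ and $r_j=1$. This preserves (\ref{defect}) and the growth condition in (\ref{adm}), which are the only properties of $\mu$ used below. Choose $z\in D(0,\delta)\setminus Z_j(\tau)$. Then $\sigma(D(z,1))\ge w/M$, so Lemma \ref{compare} provides $\lambda$ and $\mathcal I$. We assume $\tau_0^2<\delta$.

Write $\xi(I)=(\sqrt{\mu(I)}-\sqrt{\lambda\sigma(I)})^2$, and let $\Xi(\rho)$ be the left-hand side of (\ref{defect}). For all $I\in\mathcal I$,
\begin{equation}\label{twoway}
\mu(I)\le2\lambda\sigma(I)+2\xi(I)\qquad\text{and}\qquad\lambda\sigma(I)\le2\mu(I)+2\xi(I).
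\end{equation}
Summing the second inequality over the cubes meeting $D(z,1)$ gives
$$
\lambda\tau\le\lambda w\lesssim1+\lambda^{1/2}\tau^{7/4}.
$$
Hence $\lambda\lesssim1/\tau$, and (\ref{defect}) becomes
\begin{equation}\label{xi}
\Xi(\rho)\lesssim\tau^{5/4}\mu(D(z,2\rho))\qquad(1\le\rho\le\tau^{-2}).
\end{equation}
Set $w_*=\lambda w$ and
$$
D_i=D(i\ev,2\delta)\quad(i=0,1),\qquad G=\R^m\setminus(D_0\cup D_1),\qquad G_3=G\cap D(0,3).
$$

\textbf{Step 1: the distribution of mass.} Decompose $\mu=\mu'+\mu''$, where on each $I\in\mathcal I$ the measure $\mu'$ is the multiple of $\mu$ with mass $\min\{\mu(I),2\lambda\sigma(I)\}$. By (\ref{twoway}), $\mu''(I)\le2\xi(I)$. For a measure $\pi$, let $\cP(\pi)=\int(1+|y|)^{-s-1}d\pi(y)$. Since the cubes have diameter at most $1$, (D1) and (D2) give $\cP(\mu')\lesssim\lambda\cP(\sigma)\lesssim w_*$. Moreover, $\cP(\mu)\gtrsim\tau$ by (\ref{hyp}). Using (\ref{growth}) and (\ref{xi}),
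$$
\cP(\mu'')\lesssim\sum_{1\le2^i\le\tau^{-2}}2^{-i(s+1)}\Xi(2^i)+\tau^2\lesssim\tau^{5/4}\cP(\mu)+\tau^2\lesssim\tau\cP(\mu).
$$
If $\tau_0$ is small enough, it follows that $\cP(\mu)\le2\cP(\mu')$, and so
\begin{equation}\label{mass}
\tau\le\mu(D(0,6))\lesssim\cP(\mu)\lesssim w_*,\qquad\mu''(D(0,3))\le2\,\Xi(4)\lesssim\tau^{5/4}w_*.
\end{equation}
A cube meeting $G$ misses the supports of $\sigma_0$ and $\sigma_1$. Thus (D2) gives
\begin{equation}\label{outside}
\cP(\mu|_G)\lesssim\lambda\cP(\sigma_2)+\cP(\mu'')\lesssim(\varepsilon+\tau)w_*.
\end{equation}
A cube meeting the support of $\sigma_i$, where $i\in\{0,1\}$, lies in $D_i$. So (\ref{twoway}) gives $w_*/M\le2\mu(D_i)+2\,\Xi(4)$ and, for small $\tau_0$,
\begin{equation}\label{clumps}
\mu(D_0)\asymp\mu(D_1)\asymp w_*.
\end{equation}

\textbf{Step 2: interactions outside the clumps.} We claim that
\begin{equation}\label{strut}
\mathcal J:=\iint_{G_3\times G_3}|y-y'|^{1-s}\,d\mu(y)\,d\mu(y')\lesssim\big(\varepsilon+\tau^{1/4}+(\varepsilon+\tau)^{(1-2\kappa)/s}\big)w_*^2.
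\end{equation}
Let $\eta=(\varepsilon+\tau)^{1/s}$. By (\ref{outside}), pairs with $|y-y'|>\eta$ contribute
$$
\lesssim\eta^{-s}\mu(G_3)^2\lesssim(\varepsilon+\tau)w_*^2.
$$
By (\ref{growth}) and (\ref{mass}), pairs with $|y-y'|\le\tau^2$ contribute $\lesssim\tau^2w_*\lesssim\tau w_*^2$.

For the remaining pairs, expand $\mu\times\mu$ using $\mu=\mu'+\mu''$. Again by (\ref{growth}) and (\ref{mass}), the terms involving $\mu''$ contribute
$$
\lesssim\mu''(D(0,3))\lesssim\tau^{5/4}w_*\lesssim\tau^{1/4}w_*^2.
$$
Finally, suppose that $y\in I$, $y'\in I'$ and $\tau^2<|y-y'|\le\eta$. Then all $u\in I$ and $u'\in I'$ satisfy $|u-u'|\le3|y-y'|$, so
$$
|y-y'|^{1-s}\lesssim\eta^{1-2\kappa}|u-u'|^{-(s-2\kappa)}.
$$
Cubes meeting $G_3$ lie in $D(0,4)$ and satisfy $\mu'(I)\le2\lambda\sigma_2(I)$. By (D3), the term $\mu'\times\mu'$ therefore contributes $\lesssim\eta^{1-2\kappa}w_*^2$. This proves (\ref{strut}).

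\textbf{Step 3: the test function.} Let $\varphi_i:\R^m\to[0,1]$ be $\delta^{-1}$-Lipschitz, equal to $1$ on $D(i\ev,3\delta)$ and supported in $D(i\ev,4\delta)$. By (\ref{mass}) and (\ref{clumps}), $c_i:=w_*/\int\varphi_i\,d\mu\asymp1$. The function $\psi=c_1\varphi_1-c_0\varphi_0$ has $\mu$-mean zero, Lipschitz constant $\lesssim1$ and support in $D(0,\frac32)$. We divide the double integral defining $T_\mu\psi$ into five parts.

Pairs in $D_0\times D_0$ or $D_1\times D_1$ contribute nothing. Pairs in $D_1\times D_0$ and $D_0\times D_1$ together contribute
$$
(c_0+c_1)\int_{D_1}\int_{D_0}K(y-y')\,d\mu(y')\,d\mu(y),
$$
which has norm $\gtrsim w_*^2$ by (\ref{delta}) and (\ref{clumps}). For a pair with one point in $D_0\cup D_1$ and the other in $G_3$, the integrand vanishes unless the points are at least $\delta$ apart. These pairs contribute $\lesssim(\varepsilon+\tau)w_*^2$ by (\ref{outside}). Pairs in $G_3\times G_3$ contribute $\lesssim\mathcal J$. Lastly, since $\psi$ has mean zero, the contribution of the pairs with a point outside $D(0,3)$ is
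$$
\int_{|y'|>3}\int\big(K(y-y')-K(-y')\big)\psi(y)\,d\mu(y)\,d\mu(y').
$$
By (\ref{cz}) and (\ref{outside}), this has norm $\lesssim w_*\cP(\mu|_G)\lesssim(\varepsilon+\tau)w_*^2$.

Hence, if $\varepsilon$ and $\tau_0$ are small enough, $|T_\mu\psi|\gtrsim w_*^2\gtrsim\mu(D(0,6))^2$. Dividing $\psi$ by a constant and undoing the scaling gives (\ref{osc}). $\square$

\section{Proof of Theorem \ref{upper}}

Let $\cD_j$ be the half-open dyadic cubes in $\R^n$ of side $2^{-j}$. For $Q\in\cD_j$, let $t_Q$ be its centre and $kQ$ its concentric dilate by a factor $k$, and put
$$
\theta(Q)=2^{ja}\nu(Q),\qquad\cE(Q)=\theta(Q)^2\nu(Q).
$$
The growth condition on $B\nu_\omega$ implies $\nu_\omega(Q)\le|B(Q)|^s$. By scaling,
\begin{equation}\label{moment}
\big(\Ex\,\nu_\omega(Q)^3\big)^{1/3}\lesssim2^{-ja},\qquad\text{and in particular}\qquad\theta(Q)\lesssim1.
\end{equation}
So $\nu$ is finite and has no atoms. If $\nu(Q)>0$, let $\nu_Q$ be the image of $\nu/\nu(Q)$ under $t\mapsto2^j(t-t_Q)$, and let
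$$
B_Q(t)=2^{j\alpha}\big(B(t_Q+2^{-j}t)-B(t_Q)\big).
$$
Below, constants are fixed in the order $A$, then $\Lambda$ and $M$, then $\varepsilon$ and $\tau_0$, and finally $p$.

\subsection{Selecting cubes}
As in \cite{jn,jnrt}, we first discard cubes whose energy is dominated by that of nearby cubes. Let $Q_0=[-\frac12,\frac12)^n$ and
$$
\phi(t)=(1+|t|)^{-\alpha(s+\kappa)},\qquad\widetilde\phi(t)=\min\{|t|^{-\alpha(s-\kappa)},|t|^{-\alpha(s+\kappa)}\},
$$
so that $\phi\le\widetilde\phi$. Call a measure $\pi$ on $\R^n$ with $\pi(Q_0)=1$ \emph{$A$-balanced} if:
\begin{enumerate}[(B1)]
\item $\pi(Q_1)\ge1/A$ for some $Q_1=Q_0+l$ with $l\in\Z^n$ and $4\le\|l\|_\infty\le A$;
\item $\int\phi\,d\pi\le A$;
\item $\iint\phi(t)\widetilde\phi(t-t')\,d\pi(t)\,d\pi(t')\le A$.
\end{enumerate}
A dyadic cube $Q$ is $A$-balanced if $\nu(Q)>0$ and $\nu_Q$ is $A$-balanced.

\begin{lemma}\label{select}
There is $A\ge1$, depending only on $m,n,\alpha,s$, such that
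$$
W_a(\nu)\lesssim\|\nu\|+\sum_{Q\ A\textup{-balanced}}\cE(Q).
$$
\end{lemma}

\begin{proof}
Let $\cE_j=\sum_{Q\in\cD_j}\cE(Q)$ and $S_J=\sum_{j\le J}\cE_j$. By (\ref{moment}), $\cE_j\lesssim\|\nu\|$. Also $\cE_j\le2^{2ja}\|\nu\|^3$, so $S_J<\infty$. Put $\theta_j(t)=2^{ja}\nu(D(t,2^{-j}))$. Then
$$
\int\theta_j^2\,d\nu\le\sum_{Q\in\cD_j}2^{2ja}\nu(3Q)^3\lesssim\cE_j,
$$
and so $W_a(\nu)\lesssim\sup_JS_J$. Next, let
$$
\Theta_j(t)=2^{ja}\int\widetilde\phi(2^j(t-t'))\,d\nu(t')\lesssim\sum_{i\in\Z}2^{-\alpha\kappa|i-j|}\theta_i(t).
$$
By the Cauchy--Schwarz inequality,
\begin{equation}\label{Theta}
\sum_{j\le J}\int\Theta_j^2\,d\nu\lesssim\sum_{i\in\Z}\cE_i\sum_{j\le J}2^{-\alpha\kappa|i-j|}\lesssim S_J+\|\nu\|.
\end{equation}
For $P\in\cD_j$, set
$$
u(P)=2^{ja}\int\phi(2^j(t-t_P))\,d\nu(t),\qquad v(P)=\int\phi(2^j(t-t_P))\,\Theta_j(t)\,d\nu(t).
$$
We have $u(P)\lesssim\Theta_j(t)$ for $t\in P$, and $\sum_{P\in\cD_j}\theta(P)\phi(2^j(t-t_P))\lesssim\Theta_j(t)$ for all $t$. Hence
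\begin{equation}\label{uv}
\sum_{P\in\cD_j}\big(u(P)^2\nu(P)+\theta(P)v(P)\big)\lesssim\int\Theta_j^2\,d\nu.
\end{equation}
Consider only cubes of positive measure, and let $A_0\ge1$. If $\nu_P$ fails (B2) with constant $A_0$, then $u(P)>A_0\theta(P)$. If it fails (B3), then $v(P)>A_0\theta(P)\nu(P)$. In both cases $A_0\cE(P)$ is at most the corresponding term in (\ref{uv}). By (\ref{Theta}), we may fix $A_0$ so that the cubes of generation at most $J$ that fail either condition have total energy at most $\frac14(S_J+\|\nu\|)$.

Fix $d\in\N$ with $(2\cdot7^n)^32^{-2ad}\le\frac14$. Call $P\in\cD_j$ \emph{concentrated} if it contains $Q\in\cD_{j+d}$ with $\nu(Q)\ge\nu(P)/(2\cdot7^n)$. In that case $\cE(P)\le\frac14\cE(Q)$. Since $Q$ determines $P$, the concentrated cubes of generation at most $J$ have total energy at most $\frac14S_{J+d}\le\frac14S_J+O(\|\nu\|)$.

The remaining cubes $P$ of generation at most $J$ thus have total energy at least $\frac12S_J-O(\|\nu\|)$. For such $P\in\cD_j$, let $Q\in\cD_{j+d}$ be a subcube of greatest measure. Then $\nu(Q)\ge2^{-nd}\nu(P)$, so $\cE(Q)\gtrsim\cE(P)$. Since $P$ is not concentrated, $\nu(P\setminus7Q)\ge\nu(P)/2$, and some cube of $\cD_{j+d}$ in $P\setminus7Q$ has measure at least $2^{-nd-1}\nu(P)$. This gives (B1) for $\nu_Q$ if $A$ is large. Conditions (B2) and (B3) pass from $\nu_P$ to $\nu_Q$ at the cost of a constant factor, since the two measures differ by a dilation by $2^d$, a bounded translation and a factor of at most $2^{nd}$. So $Q$ is $A$-balanced for a suitable $A$. The map $P\mapsto Q$ is injective, and letting $J\to\infty$ completes the proof.
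\end{proof}

From now on $A$ is fixed and we simply say \emph{balanced}.

\subsection{Creating dumbbells}

\begin{lemma}\label{create}
There exist $\Lambda,M\ge1$ such that for every $0<\varepsilon<1$ there are $p,c\in(0,1)$ and random variables $F_Q\in[0,1]$, indexed by the balanced cubes, with the following properties.
\begin{enumerate}[(i)]
\item If $Q\in\cD_j$ and $F_Q>0$, then $B\nu$ has an $(M,\varepsilon)$-dumbbell of weight $\nu(Q)$ at $(B(t_Q),r_j)$, and $B(Q)\subset D(B(t_Q),\delta r_j)$.
\item $\Ex F_Q\ge p$.
\item If $Q\in\cD_j$, $Q'\in\cD_{j+i}$ and $Q'\subset Q$, then $|\Cov(F_Q,F_{Q'})|\le c^{-1}2^{-ci}$.
\end{enumerate}
None of the constants depends on $\nu$.
\end{lemma}

\begin{proof}
Let $\pi=\nu_Q$ and take $Q_1$ from (B1). The cubes $3Q_0$ and $3Q_1$ are disjoint and lie in a ball $D(0,R_0)$, where $R_0\ge1$ depends only on $A$ and $n$. By (B2),
\begin{equation}\label{ballmass}
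\pi(D(0,R))\lesssim R^m\qquad(R\ge1).
\end{equation}
Fix $\Lambda\ge1$ such that
\begin{equation}\label{Lambda}
\Ex\sup_{|t|\le R_0}|B(t)|\le\frac{\delta\Lambda}{12}.
\end{equation}
Let $L\in\N$, to be chosen in terms of $\varepsilon$. Dividing $3Q_i\setminus Q_i$ into $L$ shells, we find concentric cubes $Q_i\subset U_i\subset U_i'\subset3Q_i$, with $U_i$ closed and $U_i'$ open, whose side lengths differ by $2/L$ and which satisfy $\pi(U_i'\setminus U_i)\lesssim1/L$. Put $V=\R^n\setminus(U_0\cup U_1)$ and $\chi(y)=\min\{1,(5-|y|/\Lambda)_+\}$. For continuous $f:\R^n\to\R^m$, define
\begin{align*}
\Phi_1(f)&=\frac1{\delta\Lambda}\max_{i=0,1}\,\sup_{t\in U_i}|f(t)-i\Lambda\ev|,\\
\Phi_2(f)&=\frac1\varepsilon\int_V\Big(1+\frac{|f(t)|}{\Lambda}\Big)^{-s-1}d\pi(t),\\
\Phi_3(f)&=\frac1M\iint_{V\times V}\chi(f(t))\chi(f(t'))\Big(\frac{\Lambda}{|f(t)-f(t')|}\Big)^{s-2\kappa}d\pi(t)\,d\pi(t'),
\end{align*}
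and
$$
F(f)=\prod_{k=1}^3\min\{1,(2-2\Phi_k(f))_+\},\qquad F_Q=F(B_Q).
$$
We will take $M$ large enough that $1/M\le\pi(U_i)\le M$. If $F_Q>0$, then each $\Phi_k(B_Q)<1$. The images under $B_Q$ of $\pi|_{U_0}$, $\pi|_{U_1}$ and $\pi|_V$ then form an $(M,\varepsilon)$-dumbbell of weight $1$ at $(0,\Lambda)$, and rescaling gives (i).

For (ii) and (iii) we need two estimates. Let $Y$ be the sum of $B$ and any deterministic function. Since $s+2\kappa<\min\{m,s+1\}$,
\begin{equation}\label{one}
\Ex\Big(1+\frac{|Y(t)|}{\Lambda}\Big)^{-s-1}\lesssim(1+|t|)^{-\alpha(s+2\kappa)}.
\end{equation}
Now let $\Delta=Y(t)-Y(t')$. By Lemma \ref{gauss}(i), given $\Delta$ the coordinates of $Y(t)$ are independent Gaussians of variance $\gtrsim\min\{|t|,|t'|\}^{2\alpha}$. Also $|\Delta|\le10\Lambda$ whenever $\chi(Y(t))\chi(Y(t'))\ne0$. Hence
\begin{equation}\label{two}
\Ex\,\frac{\chi(Y(t))\chi(Y(t'))}{|\Delta|^{s-\kappa}}\lesssim\frac{\min\{|t-t'|^{-\alpha(s-\kappa)},|t-t'|^{-\alpha m}\}}{(1+\min\{|t|,|t'|\})^{\alpha m}}\le\big(\phi(t)+\phi(t')\big)\widetilde\phi(t-t').
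\end{equation}
The constants in (\ref{one}) and (\ref{two}) do not depend on the deterministic function, since the expectation of a radially non-increasing function of a standard Gaussian vector can only decrease under a shift. On the support of the integrand of $\Phi_3$ we have $|\Delta|^{-(s-2\kappa)}\lesssim|\Delta|^{-(s-\kappa)}$, so (\ref{two}) and (B3) give $\Ex\,\Phi_3(Y)\lesssim1/M$. We fix $M$, independently of $\varepsilon$ and $L$, so that $\Ex\,\Phi_3(Y)\le\frac1{12}$ for every such $Y$.

\textbf{Proof of (ii).} Choose smooth functions $g_i$ that equal $1$ on $U_i$ and vanish outside $U_i'$, with derivatives up to order $n+1$ bounded in terms of $L$. For $v\in\R^m$, let
$$
h=vg_0+(v+\Lambda\ev)g_1,\qquad Y=B+h-h(0).
$$
Then $Y=B+i\Lambda\ev$ on $U_i$, so $\Ex\,\Phi_1(Y)\le\frac1{12}$ by (\ref{Lambda}). Outside $U_0'\cup U_1'$ we have $Y=B-v$. By (\ref{one}), (B2) and (\ref{ballmass}), for each $R\ge1$,
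$$
\varepsilon\,\Ex\,\Phi_2(Y)\lesssim\frac1L+R^{-\alpha\kappa}+R^m\,\Ex\sup_{|t|\le R}\Big(1+\frac{|B(t)-v|}{\Lambda}\Big)^{-s-1}.
$$
Choose $L$ and $R$ large, and then $|v|$ large, all independently of $\pi$, so that $\Ex\,\Phi_2(Y)\le\frac1{12}$. By Markov's inequality, with probability at least $\frac12$ all three $\Phi_k(Y)$ are at most $\frac12$, in which case $F(Y)=1$. Lemma \ref{gauss}(ii) now gives $\Prb(F(B)=1)\ge p$ for some $p>0$. Since $B_Q$ has the law of $B$, (ii) follows.

\textbf{Proof of (iii).} Constants may now depend on $\varepsilon$. For $R\ge R_0$, define $F^R$ in the same way as $F$, but with the integrals in $\Phi_2$ and $\Phi_3$ restricted to $|t|,|t'|\le R$, and with $|f(t)-f(t')|$ replaced by $\max\{|f(t)-f(t')|,1/R\}$. Then $F^R$ depends only on $f|_{D(0,R)}$, and by (\ref{ballmass}) its Lipschitz constant is $\lesssim R^{3m+1}$. We claim that
\begin{equation}\label{approx}
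\Ex|F(B)-F^R(B)|\lesssim R^{-\alpha\kappa}.
\end{equation}
It suffices to bound the expected changes in $\Phi_2$ and $\Phi_3$. For $\Phi_2$, use (\ref{one}) and (B2). For $\Phi_3$, if $\max\{|t|,|t'|\}>R$, then $\min\{|t|,|t'|\}>R/2$ or $|t-t'|>R/2$. As $m>s+2\kappa$, the last inequality in (\ref{two}) then holds with an extra factor $\lesssim R^{-\alpha\kappa}$. Truncating the singularity changes $|\Delta|^{-(s-2\kappa)}$ by at most $R^{-\kappa}|\Delta|^{-(s-\kappa)}$. So (\ref{two}) and (B3) give (\ref{approx}).

Let $Q'\subset Q$ be as in (iii) and $|t|,|u|\le R$. The four points involved in $B_Q(t)$ and $B_{Q'}(u)$ lie in a set of diameter $\lesssim R2^{-j}$, and the last two are at most $R2^{-j-i}$ apart. The identity
$$
2\,\Ex\big(B^1(t_1)-B^1(t_2)\big)\big(B^1(t_3)-B^1(t_4)\big)=|t_1-t_4|^{2\alpha}-|t_1-t_3|^{2\alpha}+|t_2-t_3|^{2\alpha}-|t_2-t_4|^{2\alpha}
$$
therefore gives
$$
|\Ex B_Q^1(t)B_{Q'}^1(u)|\lesssim R^{2\alpha}2^{i\alpha}2^{-i\min\{2\alpha,1\}}\le R^22^{-i\min\{\alpha,1-\alpha\}}.
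$$
Applying (\ref{approx}) to both cubes and then Lemma \ref{gauss}(iii),
$$
|\Cov(F_Q,F_{Q'})|\lesssim R^{-\alpha\kappa}+R^{6m+4}2^{-i\min\{\alpha,1-\alpha\}}.
$$
Taking $R=R_02^{c'i}$ with $c'>0$ small proves (iii).
\end{proof}

With $M$ as in Lemma \ref{create}, fix $\varepsilon$ and $\tau_0$ from Lemma \ref{dumbbell}, and then $p$ and $F_Q$ from Lemma \ref{create}.

\subsection{Dumbbells cannot be avoided}
The measure $\nu_\omega$ is not independent of the variables $F_Q$. Nevertheless, (\ref{moment}) prevents it from avoiding the events $\{F_Q>0\}$ along a long chain of cubes.

\begin{lemma}\label{avoid}
Let $0<\tau\le1$ and let $\cQ$ be a finite family of balanced cubes with $\theta(Q)\ge\tau$. Then
$$
\sum_{Q\in\cQ}\Ex[F_Q\nu_\omega(Q)]\ge\frac p4\sum_{Q\in\cQ}\nu(Q)-O(\tau^{-3/2}\|\nu\|).
$$
\end{lemma}

\begin{proof}
The \emph{rank} of $Q\in\cQ$ is the number of members of $\cQ$ containing $Q$, including $Q$ itself. Cubes of equal rank are disjoint. The total measure $b_k$ of the cubes of rank $k$ is non-increasing in $k$ and at most $\|\nu\|$.

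Let $N\in\N$. If $Q$ has rank at least $N$, let $\Sigma_Q$ be the sum of $F_P$ over the $N$ smallest cubes $P\in\cQ$ containing $Q$. These are nested and belong to distinct generations, so Lemma \ref{create} gives $\Ex\,\Sigma_Q\ge pN$ and $\Var\Sigma_Q\lesssim N$. Thus $\Prb(\Sigma_Q<pN/2)\lesssim1/N$. By H\"older's inequality and (\ref{moment}), for $Q\in\cD_j$,
$$
\Ex\big[\nu_\omega(Q)1_{\{\Sigma_Q<pN/2\}}\big]\lesssim2^{-ja}N^{-2/3}\le\tau^{-1}N^{-2/3}\nu(Q).
$$
Choose $N\asymp\tau^{-3/2}$ so that the left-hand side is at most $\nu(Q)/2$. Since $\Ex\,\nu_\omega(Q)=\nu(Q)$, we obtain $\Ex[\Sigma_Q\nu_\omega(Q)]\ge pN\nu(Q)/4$.

Sum this over the cubes $Q$ whose rank is a multiple of $N$. For a given $P$, those $Q$ for which $F_P$ appears in $\Sigma_Q$ all have the same rank, and so are disjoint subsets of $P$. Therefore
$$
\sum_{P\in\cQ}\Ex[F_P\nu_\omega(P)]\ge\frac p4\sum_{i\ge1}Nb_{iN}\ge\frac p4\sum_{k\ge N}b_k\ge\frac p4\Big(\sum_{Q\in\cQ}\nu(Q)-N\|\nu\|\Big),
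$$
as required.
\end{proof}

\subsection{Conclusion}
Let $\cQ$ be any finite family of balanced cubes. For $Q\in\cQ$, let $\tau_Q$ be the largest integer power of $2$ not exceeding $\min\{\tau_0,p\theta(Q)/(8\Lambda^s)\}$. By (\ref{moment}), $\tau_Q\le\theta(Q)\lesssim\tau_Q$. In view of Lemma \ref{select}, it is enough to prove that
\begin{equation}\label{goal}
S:=\sum_{Q\in\cQ}\tau_Q^2\,\nu(Q)\lesssim\|\nu\|.
\end{equation}
Apply Lemma \ref{avoid} to each family $\{Q\in\cQ:\tau_Q=\tau\}$, multiply by $\tau^2$, and sum over the dyadic numbers $\tau\le\tau_0$. This gives
\begin{equation}\label{below}
\Ex\sum_{Q\in\cQ}\tau_Q^2F_Q\nu_\omega(Q)\ge\frac p4S-O(\|\nu\|).
\end{equation}

We now bound the same sum from above for a fixed $\omega$. Let $\mu=B\nu_\omega$ and $\sigma=B\nu$, and let $Z_j(\tau)$ be the sets given by Lemma \ref{dumbbell}. Divide $\cQ$ into three classes.

\textbf{Case 1:} Suppose $F_Q=0$ or $\nu_\omega(Q)<p\nu(Q)/8$. These cubes contribute at most $pS/8$.

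\textbf{Case 2:} Suppose $Q\in\cD_j$ is not in Case 1 and $B(Q)\subset Z_j(\tau_Q)$. For fixed $j$ and $\tau_Q=\tau$, these cubes are disjoint and their total $\nu_\omega$-measure is at most $\mu(Z_j(\tau))$. By (\ref{zsum}), they contribute
$$
\lesssim\sum_{\tau}\tau^{1/4}\log(1/\tau)\,(\|\mu\|+\|\sigma\|)\lesssim\|\nu_\omega\|+\|\nu\|.
$$

\textbf{Case 3:} Suppose $Q\in\cD_j$ is in neither of the previous cases, and put $x_Q=B(t_Q)$. By Lemma \ref{create}(i), $\sigma$ has an $(M,\varepsilon)$-dumbbell of weight $\nu(Q)$ at $(x_Q,r_j)$. The ball $D(x_Q,\delta r_j)$ contains $B(Q)$, so it is not contained in $Z_j(\tau_Q)$, and
$$
\min\{\nu(Q),\mu(D(x_Q,r_j))\}\ge\frac p8\nu(Q)\ge\tau_Qr_j^s.
$$
Thus (\ref{osc}) holds at $(x_Q,r_j)$. For each $j$, let $X_j$ be a maximal $r_j$-separated subset of these points $x_Q$, and assign each such $Q$ to a point $x\in X_j$ with $|x-x_Q|\le r_j$. The cubes assigned to $x$ are disjoint and are mapped into $D(x,2r_j)$, so the sum of $\nu_\omega(Q)^3$ over them is at most $\mu(D(x,6r_j))^3$. Since $\tau_Q\le r_j^{-s}\nu_\omega(Q)$, the cubes in this case contribute at most
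$$
\sum_j\sum_{x\in X_j}\frac{\mu(D(x,6r_j))^3}{r_j^{2s}}\lesssim\sum_j\sum_{x\in X_j}\frac{\Omega_\mu(x,r_j)^2}{\mu(D(x,6r_j))}\lesssim\|\nu_\omega\|,
$$
by (\ref{osc}) and Lemma \ref{bessel}.

Adding the three cases, almost surely
$$
\sum_{Q\in\cQ}\tau_Q^2F_Q\nu_\omega(Q)\le\frac p8S+O(\|\nu_\omega\|+\|\nu\|).
$$
Taking expectations and comparing with (\ref{below}) gives (\ref{goal}), since $S$ is finite. $\square$

\section{Proof of Theorem \ref{main}}

We first address measurability. Consider the set of pairs $(f,\pi)$, where $f\in C(E,\R^m)$ and $\pi$ is a measure on $E$, such that $f\pi$ is admissible. This set is Borel, since (\ref{adm}) need only be checked for rational $x$, $r$ and $\eta$. Every measure on $f(E)$ is the image of a measure on $E$ \cite[Theorem 1.20]{mattila}. So $\{f:\gamma_K(f(E))>\lambda\}$ is analytic for each $\lambda$, and $\gamma_K(B(E))$ is a random variable. It is at most $|B(E)|^s$. The same argument shows that $C_s(B(E))$ is a random variable.

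Apply the Jankov--von Neumann selection theorem \cite[Theorem 18.1]{kechris} on each of the events $\{2^k<\gamma_K(B(E))\le2^{k+1}\}$, $k\in\Z$, and take the zero measure elsewhere. This gives a random measure $\nu_\omega$ on $E$ such that $B\nu_\omega$ is admissible and $\|\nu_\omega\|\ge\frac12\gamma_K(B(E))$. Let $\nu=\Ex\,\nu_\omega$. If $\nu\ne0$, then Theorem \ref{upper} gives $W_a(\nu/\|\nu\|)\lesssim\|\nu\|^{-2}$. Hence, whether or not $\nu=0$,
$$
\Ex\,C_s(B(E))\lesssim\Ex\,\gamma_K(B(E))\le2\|\nu\|\lesssim C_a(E),
$$
where the first inequality is from Theorem \ref{lower}.

Conversely, for every $\pi\in\mathcal M(E)$, Theorem \ref{lower} gives
$$
\Ex\big[\gamma_K(B(E))^{-2}\big]\lesssim\Ex\big[C_s(B(E))^{-2}\big]\le\Ex\,W_s(B\pi)\lesssim W_a(\pi).
$$
Taking the infimum over $\pi$ proves the second estimate in (\ref{maineq}) for both capacities. The lower bounds on their expectations follow from Jensen's inequality. $\square$

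\section{Proof of Corollaries \ref{painleve}, \ref{mpvcor}, \ref{unrect} and \ref{cantor}}\label{corsec}

\subsection{Proof of Corollary \ref{painleve}}
By weak compactness, $\gamma$ and $\gamma_s$ are upper semicontinuous in the Hausdorff metric, so their values on $B(E)$ are random variables. By (\ref{known}), they lie between constant multiples of $C_s$ and $\gamma_K$, where $K$ is the Riesz kernel. Theorem \ref{main} applies to both of these. A compact set is removable for bounded analytic functions if and only if $\gamma$ vanishes on it, and for Lipschitz harmonic functions if and only if $\gamma_{m-1}$ does, see \cite{tolsa,volberg}. $\square$

\subsection{Proof of Corollary \ref{mpvcor}}
If $C_a(E)=0$, then both capacities of $B(E)$ vanish almost surely. Otherwise, the event in question implies that $\gamma_K(B(E))>\lambda^{2/3}C_a(E)$ or $C_s(B(E))<\lambda^{-1/3}C_a(E)$. By Theorem \ref{main} and Markov's inequality, each has probability $\lesssim\lambda^{-2/3}$. $\square$

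\subsection{Proof of Corollary \ref{unrect}}
Let $K$ be the Riesz kernel with $s=k$. For any $k$-dimensional Lipschitz graph $\Gamma$, the truncations of $K$ are uniformly bounded on $L^2(\mathcal H^k|_\Gamma)$, see \cite{david}. If $\mathcal H^k(\Gamma\cap B(E))>0$, a small multiple of $\mathcal H^k|_{\Gamma\cap B(E)}$ is therefore admissible. So no such $\Gamma$ exists on the almost sure event $\{\gamma_K(B(E))=0\}$. $\square$

\subsection{Proof of Corollary \ref{cantor}}
Let $\nu$ give mass $2^{-k}$ to each interval of level $k$. For $\ell_k\le\rho<\ell_{k-1}$ we have $\nu(D(t,\rho))\lesssim2^{-k}$, so $W_a(\nu)\lesssim\sum_k4^{-k}\ell_k^{-2a}$. Conversely, let $\pi\in\mathcal M(E)$ and $\ell_k\le\rho\le2\ell_k$. Summing over the $2^k$ intervals $I$ of level $k$,
$$
\int\pi(D(t,\rho))^2\,d\pi(t)\ge\sum_I\pi(I)^3\ge4^{-k}.
$$
These ranges of $\rho$ are disjoint, so $C_a(E)^{-2}\asymp\sum_k4^{-k}\ell_k^{-2a}$, and the first claim follows from Theorem \ref{main}. For planar Brownian motion and $s=1$ we have $a=\frac12$. The series is then comparable to $\sum_k(k+1)^{-\beta}$, and Corollary \ref{painleve} gives the second claim.

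Finally, for $\beta\le2$ every $\pi\in\mathcal M(E)$ satisfies
$$
\iint|t-t'|^{-1/2}\,d\pi(t)\,d\pi(t')\gtrsim\sum_k\ell_k^{-1/2}\sum_I\pi(I)^2\ge\sum_k2^{-k}\ell_k^{-1/2}=\infty.
$$
By a theorem of Hawkes \cite{hawkes}, see also \cite{kahane,khoshxiao}, linear Brownian motion almost surely maps a compact set of zero $\frac12$-dimensional Riesz capacity to a set of length zero. Each orthogonal projection of $B$ onto a line is a linear Brownian motion, so the last claim follows from Fubini's theorem. $\square$

\end{document}
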